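\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat{\bf l}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bp}{\boldsymbol\pi}

\title{Nonlocal Axial Anomaly and Momentogenesis in Superfluid He-3.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A moving texture of $^3$He-A transfers momentum to the normal component. Volovik obtained the rate of this ``momentogenesis'' from the axial anomaly of relativistic fermions. We derive it from the nonrelativistic Bogoliubov--de Gennes equation with a relaxation time, for smooth three-dimensional textures of any shape. The result is a nonlocal anomaly equation, exact in the limit of a large texture: the fermions are created at the anomalous rate, but release their momentum only after travelling along the lines of $\nabla\times\hl$. It holds (1) for any ratio of the relaxation time to the transit time; (2) from zero temperature to temperatures at which many Landau levels are excited; (3) beyond linear response; and (4) also at weak coupling, where the relativistic spectrum fails at the Landau-level scale. Volovik's law is the limit of short relaxation time. The chiral part of the force is exactly linear in the velocity and independent of temperature. We find it for a continuous vortex without any symmetry.
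\end{abstract}

\section{Introduction. Bogoliubov fermions in a moving texture.}

Here we calculate, from the microscopic Hamiltonian, the momentum which a moving texture of $^3$He-A gives to the heat bath. Volovik \cite{V97,V92} treated $k_F\hl$ as a vector potential acting on chiral fermions and found from the axial anomaly that
$$\partial_t{\bf P}=\hbar\frac{k_F^3}{2\pi^2}\int d^3r\;\hl\,\big(\partial_t\hl\cdot\nabla\times\hl\big).\eqno(1.1)$$
The reaction on a continuous vortex with winding number $N_v$ and velocity ${\bf v}_L$ is then $-\pi\hbar N_vC_0\,\hat{\bf z}\times{\bf v}_L$, where $C_0=k_F^3/3\pi^2$.

This argument has two limitations. It lets each fermion give up its momentum at the place where it was created. It also uses the relativistic spectrum, which is valid only at energies below $m_3c_\perp^2$ \cite{Nissinen}, whereas the Landau levels of a real soft core lie far higher. We remove both limitations.

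The order parameter is an orthonormal triad $\hat{\bf e}_1$, $\hat{\bf e}_2$, $\hl=\hat{\bf e}_1\times\hat{\bf e}_2$, smooth and periodic in space. Integrals and traces refer to one cell. Let $L$ be the scale of the texture, and let $c_\perp=\Delta/p_F$ and $c_\parallel=v_F$ be the two ``speeds of light''. We measure length in $L$, momentum in $p_F$, energy in $\Delta$ and time in $L/c_\perp$, and put
$$h=\frac{\hbar}{p_FL},\qquad \delta=\frac{c_\perp}{c_\parallel},\qquad \eps=\frac h\delta=\frac{\hbar v_F}{\Delta L}.\eqno(1.2)$$
The small parameter is $\eps$, the ratio of the coherence length to $L$. The Bogoliubov--de Gennes Hamiltonian is
$$H=\Op(\bs\cdot{\bf m}),\quad {\bf m}=\Big(g_1,g_2,\frac{g_3}\delta\Big),\quad g_1-ig_2={\bf k}\cdot(\hat{\bf e}_1+i\hat{\bf e}_2),\quad g_3=\frac{k^2-1}2 .\eqno(1.3)$$
Here $\Op$ denotes Weyl ordering with ${\bf k}=-ih\nabla$. The superflow is contained in the gradients of the triad. For $k>2$ we multiply $g_{1,2}$ by a smooth cutoff of compact support, and continue $g_3(k)$ as a smooth increasing function which is eventually linear. These choices drop out of the result.

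The Landau levels have spacing of order $\sqrt\eps$. We take the temperature and the velocity of the texture on the same scale. Thus $T=\theta\sqrt\eps$, and the triad is a smooth function of the slow time $s=\sqrt\eps\,t$, static for $s\le-1$. With $\cH=H/\sqrt\eps$ and $f(E)=(e^{E/\theta}+1)^{-1}$, the density matrix is the bounded solution of
$$\partial_t\rho=-\frac ih[H,\rho]-\frac{\rho-f(\cH)}\tau .\eqno(1.4)$$
At $t=0$ the bath receives the quantity $a({\bf x},{\bf k})$ at the rate
$$\dot P[a]=\frac1\tau\,\Tr\Op(a)\big(\rho-f(\cH)\big).\eqno(1.5)$$
The function $a$ is smooth and has compact support in ${\bf k}$. For momentum one takes $a={\bf k}$ at $k\le2$.

\section{Landau levels and nonlocal anomaly.}

The gap nodes lie at ${\bf k}=\chi\hl$ with $\chi=\pm1$. Let $\delta\to\delta_0\in[0,1]$ as $\eps\to0$. Weak coupling corresponds to $\delta_0=0$. At $s=0$ define ${\bf E}=\partial_s\hl$, ${\bf B}=\nabla\times\hl$ and
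$$b=\big(B_\perp^2+\delta_0^2B_\parallel^2\big)^{1/2},\qquad {\bf u}=-\frac{\bf B}b,\qquad \cE=\frac{{\bf E}\cdot{\bf B}}b,\eqno(2.1)$$
where $\perp$ and $\parallel$ refer to $\hl$. Since ${\bf E}\perp\hl$, one has $|\cE|\le|{\bf E}|$. The field $b$ may vanish on a set $Z$. We assume two things about this set.

(A1) ${\bf E}=0$ almost everywhere on $Z$.

(A2) Almost every point outside $Z$ lies on a line of ${\bf B}$ which does not meet $Z$.

Both hold if $Z$ has zero area, for instance if it consists of curves. Condition (A2) is automatic if $\delta_0>0$ or if ${\bf B}\perp\hl$, because then ${\bf B}=0$ on $Z$. Uniform regions outside a vortex core are allowed.

Let $\mathcal X$ be the set of states $(\chi,n,{\bf x},\xi)$ with $n\in\mathbb Z$, ${\bf x}\notin Z$ and $\xi\in\mathbb R$. Their energies and velocities are
$$E_0=\xi,\qquad E_n={\rm sgn}(n)\sqrt{\xi^2+2|n|b}\quad(n\ne0),\qquad w=\partial_\xi E_n .\eqno(2.2)$$
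On $\mathcal X$ we introduce the vector field and the measure
$$\cK=w\,{\bf u}\cdot\nabla+\big(\chi\cE-{\bf u}\cdot\nabla E_n\big)\partial_\xi,\qquad \int d\mu=\sum_{\chi,n}\int\frac{b\,d^3x\,d\xi}{4\pi^2}.\eqno(2.3)$$
The flow $\Phi_t$ of $\cK$ is motion along the lines of ${\bf B}$, with acceleration by the electric field and reflection at magnetic mirrors. It preserves $\mu$ because $\nabla\cdot{\bf B}=0$.

This flow exists for all times for almost every initial state. Indeed, $|w|\le1$ and $|\cK E_n|=|w\cE|\le|{\bf E}|$, so a trajectory can end only by approaching $Z$ along its field line. By (A2) and Poincar\'e recurrence, almost every line avoids $Z$ and returns infinitely often to the neighbourhood of its starting point, in both directions. Traversing it with velocity ${\bf u}$ therefore takes infinite time.

\medskip\noindent{\bf Theorem.} {\it Assume (A1) and (A2). Fix $\tau>0$, $\theta\ge0$ and $N>0$. Let $\eps\to0$ with $\eps^N\le\delta\le1$ and $\delta\to\delta_0$, and put $\gamma=h^2/\sqrt\eps$. Then
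$$\gamma\dot P[a]\;\longrightarrow\;\int d\mu\,\big(-f'(E_n)\big)\,\chi w\cE\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}\,a\big({\bf x}_t,\chi\hl({\bf x}_t)\big),\eqno(2.4)$$
where ${\bf x}_t$ is the position along $\Phi_t$. At $\theta=0$ only $n=0$ is kept, and $\int d\xi\,(-f')$ is replaced by $1$.}\medskip

On the chiral level $n=0$ one has $w=1$, so ${\bf x}_t$ depends neither on $\xi$ nor on ${\bf E}$. For the momentum this level gives, in ordinary units,
$$\partial_t{\bf P}_0=\hbar\frac{k_F^3}{2\pi^2}\int d^3r\,\big(\partial_t\hl\cdot\nabla\times\hl\big)\int_0^\infty\frac{dt'}\tau\,e^{-t'/\tau}\,\hl({\bf r}_{t'}),\qquad \frac{d{\bf r}_{t'}}{dt'}=c_\perp{\bf u},\quad {\bf r}_0={\bf r}.\eqno(2.5)$$
This is the nonlocal anomaly equation. It has three immediate properties.

(1) It does not contain the temperature, and it is exactly linear in $\partial_t\hl$. This is so even when the drive lifts the chiral fermions above the first Landau gap.

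(2) It is the whole answer at $T=0$. Bounding the sum over $n\neq0$ by an integral gives
$$\sum_{n\ne0}\frac b{4\pi^2}\int d\xi\,|f'(E_n)|\le\frac1{\pi^2}\int_0^\infty E^2|f'(E)|\,dE=\frac{\theta^2}6 .\eqno(2.6)$$
Hence the other levels contribute at most $\frac13\theta^2\sup|a|\int|{\bf E}|\,d^3x$ to Eq.(2.4).

(3) As $\tau\to0$ it becomes Eq.(1.1). The levels $n\ne0$ drop out in this limit at every $\theta$, since $w$ is odd in $\xi$.

The role of the chiral Landau level in the anomaly is well known \cite{NN}, and its existence in twisted $^3$He-A was found in Refs.~\cite{CD}. Kopnin \cite{Kopnin93} went beyond Eq.(1.1) for the straight continuous vortex. He used quasiclassical kinetics at weak coupling and in linear response. Refs.~\cite{Nissinen} recast the local law as a torsional anomaly.

On the mathematical side, Drouot \cite{Drouot} and Vacelet \cite{Vacelet} proved that single-particle states of static two-dimensional Dirac operators propagate along a nondegenerate crossing curve. The weak-limit method of Sec.~5 is related to the two-scale measures used in Ref.~\cite{Vacelet}. Traces at the Landau scale were studied by Savale \cite{Savale}. In addition to such propagation, the present problem involves a driven Dirac sea, zeros of the magnetic field, and a crossing which degenerates as $\delta\to0$. We know of no earlier derivation of Eq.(2.4) or (2.5) for general textures. The proof occupies Secs.~3--5.

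\section{Wave packets at the gap nodes.}

We use two standard facts about Weyl operators \cite{Zworski}. Call a symbol bounded if it is bounded together with all its derivatives. First, a bounded symbol gives a bounded operator, uniformly in $h\le1$. Second, if $c$ and $c'$ have bounded gradients, then
$$\frac ih[\Op\,c,\Op\,c']=\Op(\{c,c'\}+h^2r)$$
with a uniformly bounded symbol $r$. Here $\{c,c'\}=\partial_{\bf k}c\cdot\partial_{\bf x}c'-\partial_{\bf x}c\cdot\partial_{\bf k}c'$.

The nodes form the manifold $\cN=\{g_1=g_2=g_3=0\}$. Define the vector ${\bf b}$ by $\delta\{m_i,m_j\}=-\epsilon_{ijk}b_k$. Using $(\hl\cdot\nabla)\hl={\bf B}\times\hl$, one finds on $\cN$
$${\bf b}=(-{\bf B}\cdot\hat{\bf e}_1,\;{\bf B}\cdot\hat{\bf e}_2,\;-\chi\delta\,{\bf B}\cdot\hl),\qquad b_j\partial_{\bf k}m_j=-{\bf B},\qquad {\bf b}\cdot\partial_s{\bf m}=\chi\,{\bf E}\cdot{\bf B}.\eqno(3.1)$$
Thus $|{\bf b}|\to b$. Since $b_j\{m_j,m_k\}=0$, the vector field $\hat b_j\{m_j,\cdot\}$ is tangent to $\cN$. In the limit it acts there as ${\bf u}\cdot\nabla$.

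For $z=({\bf x},{\bf k})$ put
$$(U_z\psi)({\bf y})=\eps^{-3/4}e^{i{\bf k}\cdot({\bf y}-{\bf x})/h}\,\psi\big(({\bf y}-{\bf x})/\sqrt\eps\big),\qquad Q^z=U_z^*QU_z,\eqno(3.2)$$
where the periodic operator $Q$ is taken to act on the whole space. This transformation replaces a symbol $c$ by $c({\bf x}+\sqrt\eps\,{\bf X},{\bf k}+\delta\sqrt\eps\,{\bf P})$, with $[X_i,P_j]=i\delta_{ij}$. The factor $\delta$ compensates the $1/\delta$ in Eq.(1.3). Therefore
$$\cH^z=\bs\cdot{\bf q}+R_z,\qquad {\bf q}={\bf m}(z)/\sqrt\eps,\eqno(3.3)$$
where the symbol of $R_z$ vanishes at ${\bf X}={\bf P}=0$ and has a bounded gradient, uniformly in $z$, $s$, $\eps$ and $\delta$.

Let $\langle q\rangle=1+|{\bf q}|$. We say that $Q$ has {\it order} $r$ if $\langle q\rangle^rQ^z$ is bounded on the Schwartz space $\mathcal S$, with the same uniformity. The {\it local form} $Q^0$ is the limit of $Q^z$ on $\mathcal S$ as $\eps,s\to0$, with ${\bf x}$, ${\bf q}$ and the node $\chi$ fixed. Under multiplication orders add and local forms multiply.

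The operator $\cH$ has order $-1$, and
$$\cH^0=\bs\cdot\bp,\qquad i[\pi_i,\pi_j]=-\epsilon_{ijk}b_k,\qquad (\cH^0)^2=\bp^2-\bs\cdot{\bf b}.\eqno(3.4)$$
Here $\pi_j-q_j$ is a linear form in ${\bf X},{\bf P}$ which does not depend on ${\bf q}$. If $b\ne0$, then $\xi=\hat{\bf b}\cdot\bp$ commutes with $\bp$, and the two transverse components form an oscillator. At fixed $\xi$ the operator $\cH^0$ has the simple spectrum (2.2) on the space of oscillator and spin states. We write $\overline Q=\langle n|Q^0|n\rangle$, which is a function on $\mathcal X$.

We need the diagonal elements
$$\langle\sigma_j\rangle=w\hat b_j,\qquad \langle\sigma_j\pi_k\rangle=w\xi\,\hat b_j\hat b_k+\tfrac12(E_n-w\xi)(\delta_{jk}-\hat b_j\hat b_k).\eqno(3.5)$$
They follow from rotational symmetry about ${\bf b}$ and from $\langle\bs\cdot\hat{\bf b}\rangle=\partial_\xi E_n$ and $\langle\bs\cdot\bp\rangle=E_n$. The antisymmetric part of $\langle\sigma_j\pi_k\rangle$ is absent because $\langle[\cH^0,\bs\cdot\hat{\bf b}]\rangle=0$.

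\medskip\noindent{\bf Lemma 1.} {\it (a) For a bounded symbol $c$, the operator $\Op(c)$ has order $0$ and local form $c|_\cN$. If $c=c_jg_j$ has compact support, then $\eps^{-1/2}\Op(c)$ has order $-1$ and local form $c_1\pi_1+c_2\pi_2+\delta_0c_3\pi_3$. If $c$ vanishes near $\cN$, then $\eps^{-p/2}\Op(c)$ has order $-p$ for every $p>0$.

(b) The operator $e^{i\beta\cH}$ has order $0$, with bounds polynomial in $\beta$, and local form $e^{i\beta\cH^0}$. Let $G_\nu=(\cH-i\nu)^{-1}$ with $|\nu|\ge\nu_0>0$. Then $(\langle q\rangle+|\nu|)G_\nu^z$ is uniformly bounded on $\mathcal S$.

(c) For $F\in\mathcal S(\mathbb R)$, the operator $F(\cH)$ and its time derivatives have every order. Their local forms are obtained by replacing $\cH$ by $\cH^0$ and $W=\partial_t\cH=\partial_sH$ by $\bs\cdot\partial_s{\bf m}$.}\medskip

{\it Proof.} Part (a) is Taylor's formula, together with the bound $|g|\le|{\bf m}|\le C\sqrt\eps\,(|{\bf q}|+|{\bf X}|+|{\bf P}|)$ at the shifted point.

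For (b), note that by Eq.(3.3) all repeated commutators of $\cH^z$ with ${\bf X}$ and ${\bf P}$ are uniformly bounded. Duhamel's formula and induction on the power of ${\bf X},{\bf P}$ give the polynomial bounds. Duhamel's formula also gives the limit. The Laplace transform in $\beta$ then shows that $G^z_\nu$ is uniformly bounded on $\mathcal S$. The stated decay follows from
$$G_\nu^z=(1-G_\nu^zR_z)(\bs\cdot{\bf q}-i\nu)^{-1}.$$

For (c), the Fourier transform in $\beta$ gives order $0$ and the local forms. To gain $r$ orders, write $F(\cH)=F_1(\cH)G_1^r$ with $F_1\in\mathcal S(\mathbb R)$, and use $\partial_tG_1=-G_1WG_1$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\it Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. If $Q$ has order $r>3$, then $\gamma\|Q\|_1\le C$. If $(1+k)\langle q\rangle^3Q^z$ is uniformly bounded on $\mathcal S$, then $\gamma\|Q\|_1\le C\ln(1/\eps)$. If $Q$ is built from the operators of Lemma 1 and has order $2$, then as $\eps,s\to0$
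$$\gamma\|Q\|_2^2\to\int d\mu\sum_{n'}|\langle n'|Q^0|n\rangle|^2+\sum_\chi\int_Zd^3x\int\frac{d^3q}{(2\pi)^3}\,{\rm tr}\,|Q^0({\bf q})|^2 .\eqno(3.6)$$
In the last term the $\pi_j$ commute and are replaced by $q_j$.}\medskip

{\it Proof.} Let $\varphi$ be a normalized Gaussian, and let $\varphi_z$ be the sum of the periodic images of $U_z\varphi$. A sum over two basis spinors is understood. By Plancherel's theorem, $\int|\varphi_z\rangle\langle\varphi_z|\,d^6z=(2\pi h)^3$. Hence
$$\|Q\|_1\le C\int\frac{d^6z}{(2\pi h)^3}\|Q\varphi_z\|,\qquad \|Q\|_2^2=\int\frac{d^6z}{(2\pi h)^3}\|Q\varphi_z\|^2 .$$
The overlap of different images changes $\|Q\varphi_z\|^2$ from $\|Q^z\varphi\|^2$ by $O(\eps\langle q\rangle^{-2r})$.

In a fixed neighbourhood of a node, ${\bf q}$ can replace ${\bf k}$ as a coordinate. There $\gamma h^{-3}d^3k=J\,d^3q$, where $J$ is bounded and equals $1$ at the node. Also $|q_{1,2}|\le C/\sqrt\eps$. Outside these neighbourhoods $|{\bf m}|\ge c\,(1+|g_3|/\delta)$. That region therefore contributes $O(\eps^{(r-3)/2})$ to $\gamma h^{-3}\int\langle q\rangle^{-r}d^3k$ when $r>3$. For $r=3$, with the extra factor $(1+k)^{-1}$, it contributes $O(1)$. This proves both bounds.

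By dominated convergence,
$$\gamma\|Q\|_2^2\to\sum_\chi\int d^3x\int\frac{d^3q}{(2\pi)^3}\|Q^0\varphi\|^2 .$$
For $b\ne0$, integration over $\hat{\bf b}\cdot{\bf q}$ is integration over $\xi$. Integration over the transverse part of ${\bf q}$ runs over all displacements of the oscillator, and gives $2\pi b$ times the trace. This is the first term of Eq.(3.6). For $b=0$, the integration simply absorbs the commuting shifts $\pi_j-q_j$. \hfill$\square$

\section{Dirac sea and heat bath.}

Let $\theta>0$ for now. Let $\hat a(t)$ solve $\partial_t\hat a=-(i/h)[H,\hat a]$ with $\hat a(0)=\Op(a)$. Its norm is constant in time and bounded in $\eps$. Define
$$\Lambda_\eps(Q)=\gamma\int_{-\infty}^0\frac{dt}\tau\,e^{t/\tau}\,\Tr\hat a(t)Q(t),\qquad \cL Q=\partial_tQ+\frac ih[H,Q].\eqno(4.1)$$
Since $\partial_t\Tr\hat aQ=\Tr\hat a\,\cL Q$, integration by parts gives
$$\Lambda_\eps(Q+\tau\cL Q)=\gamma\,\Tr\hat a(0)Q(0).\eqno(4.2)$$
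The solution of Eq.(1.4) satisfies $\gamma\Tr\hat a(0)\rho(0)=\Lambda_\eps(f(\cH))$. Therefore
$$\gamma\dot P[a]=-\Lambda_\eps\big(\partial_tf(\cH)\big).\eqno(4.3)$$
Moreover $i[\cH,Y]=\delta\sqrt\eps\,(\cL Y-\partial_tY)$ for any $Y$, so Eq.(4.2) implies
$$\Lambda_\eps\big(i[\cH,Y]\big)=\delta\sqrt\eps\,\Big(\frac\gamma\tau\Tr\hat a(0)Y(0)-\frac1\tau\Lambda_\eps(Y)-\Lambda_\eps(\partial_tY)\Big).\eqno(4.4)$$

The source $\partial_tf(\cH)$ is not concentrated at the nodes, because it includes the polarization of the whole Dirac sea. We now show that this polarization gives nothing to the bath.

Write $f(\cH)=\frac12-\theta\sum_\nu G_\nu$, with a symmetric sum over the Matsubara frequencies $\nu=(2j+1)\pi\theta$. Then $\partial_tf(\cH)=\theta\sum G_\nu WG_\nu$ and $f'(\cH)=\theta\sum G_\nu^2$. Use the identity
$$2GWG=G^2W+WG^2-G^2[\cH,[\cH,W]]G^2 .$$
It gives
$$\partial_tf(\cH)=S-[\cH,[\cH,K]],\quad S=\tfrac12\big(f'(\cH)W+Wf'(\cH)\big),\quad K=\frac\theta2\sum_\nu G_\nu^2WG_\nu^2 .\eqno(4.5)$$

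One has $\sum_\nu(\langle q\rangle+|\nu|)^{-4}\le C\langle q\rangle^{-3}$, and the symbol of $W$ has compact support in ${\bf k}$. By Lemmas 1(b) and 2, the quantity $\gamma\|\cdot\|_1$ is thus $O(\ln(1/\eps))$ for each of $K$, $\partial_tK$ and $\partial_t^2K$.

Apply Eq.(4.4) to $Y=i[\cH,K]$. All three terms in the bracket are $O(\ln(1/\eps))$:

(1) $\Tr\hat a(0)Y=-\Tr i[\cH,\hat a(0)]K$, and $\|[\cH,\hat a(0)]\|\le C\sqrt\eps$.

(2) $\Lambda_\eps(Y)$ is bounded by Eq.(4.4) applied to $K$.

(3) $\partial_tY=i[W,K]+i[\cH,\partial_tK]$. Here $W$ is bounded, and Eq.(4.4) applies to $\partial_tK$.

As a result,
$$\gamma\dot P[a]=-\Lambda_\eps(S)+O\big(\sqrt\eps\,\ln(1/\eps)\big).\eqno(4.6)$$

Next we show that only diagonal elements matter. Let $\cQ$ be the linear space of operators $Q$, built from those of Lemma 1, with two properties: $Q$ and $\partial_tQ$ have every order, and $Q^0=0$ for almost every ${\bf x}\in Z$. On $\cN$ the vector $\partial_s{\bf m}$ is linear in ${\bf E}$, so $S\in\cQ$ by (A1). By Eqs.(3.1) and (3.5),
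$$\overline S=f'(E_n)\,\chi w\cE .\eqno(4.7)$$

On $\cQ$ the numbers $\Lambda_\eps(Q)$ are bounded. Let $\Lambda$ be their limit along an arbitrary free ultrafilter on the given sequence of $\eps$. We shall find that $\Lambda(S)$ does not depend on this choice, so that the ordinary limit exists.

Since $\|Q\|_1\le\|Q(1+\cH^2)\|_2\,\|(1+\cH^2)^{-1}\|_2$, Lemma 2 gives
$$|\Lambda(Q)|^2\le C\int d\mu\,(1+E_n^2)^2\sum_{n'}|\langle n'|Q^0|n\rangle|^2 .\eqno(4.8)$$
Consider the average $Q_\Theta=\Theta^{-1}\int_0^\Theta e^{i\beta\cH}Qe^{-i\beta\cH}d\beta$. It satisfies
$$Q_\Theta-Q=i[\cH,Y],\qquad Y=\int_0^\Theta\Big(1-\frac\beta\Theta\Big)e^{i\beta\cH}Qe^{-i\beta\cH}d\beta\in\cQ .$$
Hence $\Lambda(Q)=\Lambda(Q_\Theta)$ by Eq.(4.4). Insert $Q_\Theta$ in Eq.(4.8) and let $\Theta\to\infty$. The spectrum (2.2) is simple, so the terms $n'\ne n$ disappear by dominated convergence. The Riesz theorem now provides a function $\alpha$ on $\mathcal X$ such that
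$$\Lambda(Q)=\int\alpha\,\overline Q\,d\mu\quad(Q\in\cQ),\qquad \frac\alpha{1+E_n^2}\in L^2(\mu).\eqno(4.9)$$

\section{Field lines as trajectories. End of the proof.}

It remains to find $\alpha$. We do this by inserting test operators in Eq.(4.2).

Fix a node $\chi$ and a point $z_0\in\cN$ at which $b\ne0$. Let $\phi({\bf x})$ have small support near this point, and let $\phi_1$ be a cutoff which equals $1$ near that support. Both are taken to vanish at the other node. The function
$${\bf b}\cdot{\bf m}=-\tfrac12\epsilon_{ijk}\{g_i,g_j\}g_k$$
does not depend on $\delta$, and its brackets with all $g_j$ vanish on $\cN$. We need compactly supported symbols $\tilde\phi$ and $\zeta$, independent of $\delta$, such that
$$\tilde\phi|_\cN=\phi,\qquad \zeta=\phi_1\,{\bf b}\cdot{\bf m}+O(g^2).\eqno(5.1)$$
For $\delta_0>0$ a cutoff in ${\bf k}$ produces them. For $\delta_0=0$ we require in addition that
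$$\{g_3,\tilde\phi\}=\{g_3,\zeta\}=0\quad\hbox{near }\cN .\eqno(5.2)$$
This says that the symbols are constant on the straight Andreev trajectories. It removes the large factor $1/\delta$ from their equations of motion.

To arrange this, note that $B_\perp\ne0$ at $z_0$. By Eq.(3.1), one of $\{g_3,g_1\}$ and $\{g_3,g_2\}$ is nonzero there, say the first. The hypersurface $g_1=0$ contains $\cN$ and is transversal to the free flights ${\bf x}\to{\bf x}+{\bf k}t'$. Restrict $\phi$ and $\phi_1{\bf b}\cdot{\bf m}$, cut off in ${\bf k}$, to this hypersurface. Continue them as constants along the flights, and cut them off at a small flight time.

The box so obtained meets $\cN$ only at zero flight time, which gives Eq.(5.2). The functions $\zeta$ and $\phi_1{\bf b}\cdot{\bf m}$ agree on the hypersurface, and on $\cN$ both have zero derivative along the flight. This gives Eq.(5.1). The construction is smooth in $s$ for small $|s|$, and we cut it off at larger $|s|$.

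For $F\in C_c^\infty(\mathbb R)$ and $j=0,1,\dots$ take
$$Q=\Op(\tilde\phi)\,\Xi^j\,F(\cH),\qquad \Xi=\eps^{-1/2}\Op(\zeta),\qquad \overline Q=\phi\,(b\xi)^jF(E_n).\eqno(5.3)$$
Then $Q$ and $\cL Q$ belong to $\cQ$. Indeed, the corrections to the Poisson brackets are $O(h^2/(\delta\sqrt\eps))$ and tend to zero. For $\delta_0=0$, the terms containing $\delta^{-1}\{g_3,\cdot\}$ have finite order and zero local form. This follows from Eq.(5.2), Lemma 1(a) and $\delta\ge\eps^N$. We claim that
$$\overline{\cL Q}=\cK\overline Q .\eqno(5.4)$$
The local form of each factor in Eq.(5.3) is diagonal. By the Leibniz rule it is enough to check the three factors separately, on the support of $\phi$.

(1) The local form of $\cL\,\Op(\tilde\phi)$ is $\sigma_j\{m_j,\tilde\phi\}$. By Eq.(3.5) its diagonal is $w\,{\bf u}\cdot\nabla\phi=\cK\phi$.

(2) $\cL F(\cH)=\partial_tF(\cH)$ has the diagonal $F'(E_n)\,\chi w\cE=\cK F(E_n)$.

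(3) The brackets $\{m_j,\zeta\}$ vanish on $\cN$, so $\{m_j,\zeta\}=M_{jk}m_k$ near $\cN$. The matrix $M$ has a finite limit; for $\delta_0=0$ this is ensured by Eq.(5.2). The local form of $\cL\Xi$ is
$$M_{jk}\sigma_j\pi_k+\chi\,{\bf E}\cdot{\bf B}.$$

Only two components of $M$ enter the diagonal. To find them, write $c'=\{c,\zeta\}$ and work at finite $\delta$. The Jacobi identity gives $\{m_i,m_j\}'=M_{ik}\{m_k,m_j\}+M_{jk}\{m_i,m_k\}$ on $\cN$, that is,
$${\bf b}'=({\rm tr}\,M)\,{\bf b}-M^T{\bf b}.$$
On the other hand, $\zeta'=0$ and Eq.(5.1) give ${\bf b}'=-M^T{\bf b}$. On $\cN$ one also has $c'=-b\,{\bf u}\cdot\nabla c$. Therefore
$${\rm tr}\,M=0,\qquad \hat{\bf b}\cdot M\hat{\bf b}={\bf u}\cdot\nabla b .$$
Now use Eq.(3.5). For $n\ne0$ one has $E_n-w\xi=2|n|b/E_n$, and for $n=0$ this difference vanishes. We obtain
$$\overline{\cL\Xi}=\big(w\xi-\tfrac12(E_n-w\xi)\big)\,{\bf u}\cdot\nabla b+\chi\,{\bf E}\cdot{\bf B}=\cK(b\xi).\eqno(5.5)$$
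This proves Eq.(5.4).

By polarization of Eq.(3.6), the right side of Eq.(4.2) tends to $\int a\overline Q\,d\mu$, where $a$ is evaluated on $\cN$. With Eqs.(4.9) and (5.4) we obtain
$$\int\alpha\,(1+\tau\cK)\Psi\,d\mu=\int a\,\Psi\,d\mu\eqno(5.6)$$
for $\Psi=\phi\,(b\xi)^jF(E_n)$.

This extends to all $\Psi\in C^1_c(\mathcal X)$. Indeed, over a compact set of ${\bf x}\notin Z$ and a bounded range of energy, $\mathcal X$ consists of finitely many bounded sheets. They are disjointly embedded by the coordinates $(\chi,{\bf x},b\xi,E_n)$. Sums of the above products therefore approximate any such $\Psi$ in $C^1$, with supports in a fixed compact set.

Let $\Psi$ be supported in the open set of states whose trajectories exist up to time $t$. This set has full measure. Insert $\Psi\circ\Phi_{-t'}$ in Eq.(5.6), multiply by $e^{-t'/\tau}/\tau$, and integrate over $0<t'<t$. The result is
$$\alpha=\int_0^t\frac{dt'}\tau\,e^{-t'/\tau}\,a\circ\Phi_{t'}+e^{-t/\tau}\,\alpha\circ\Phi_t\quad\hbox{almost everywhere}.\eqno(5.7)$$
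The flow preserves $\mu$ and changes $E_n$ by at most $Ct$. In the weighted norm of Eq.(4.9), the last term is thus at most $C(1+t)^2e^{-t/\tau}$, which vanishes as $t\to\infty$. So $\alpha$ is the time integral in Eq.(2.4). Equations (4.6), (4.7) and (4.9) then prove the theorem for $\theta>0$.

Finally let $\theta=0$. The step function differs from the Fermi function at temperature $\theta'\le1$ by at most $1/\cosh(E/\theta')$. By Eq.(3.6), the limit of $\gamma\Tr[1/\cosh(\cH/\theta')]$ is $O(\theta')$. By Eq.(1.5) and the line preceding Eq.(4.3), the two values of $\gamma\dot P[a]$ differ in the limit by $O(\theta'/\tau)$. Let $\theta'\to0$. The term $n=0$ does not change, and the other terms vanish by Eq.(2.6). The proof is complete. \hfill$\square$

\section{Continuous vortex and momentogenesis.}

Let a texture move rigidly with velocity ${\bf v}_L$ relative to the bath. Then
$${\bf E}=-\nabla({\bf v}_L\cdot\hl)+{\bf v}_L\times{\bf B},\qquad \cE={\bf u}\cdot\nabla({\bf v}_L\cdot\hl).$$
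Let $\cK_0$ be the field (2.3) with $\cE$ omitted. It is antisymmetric with respect to the measure $-f'(E_n)\,d\mu$, and $w\cE=\cK_0({\bf v}_L\cdot\hl)$. In the dimensionless units of Eq.(2.4), the part linear in ${\bf v}_L$ is $\eta_{ij}v_{Lj}$, where
$$\eta_{ij}=\int d\mu\,\big(-f'(E_n)\big)\;l_i\,\frac{\cK_0}{1+\tau\cK_0}\,l_j .\eqno(6.1)$$
For $n\ne0$ the reflection $\xi\to-\xi$ reverses $\cK_0$ and leaves the rest unchanged. On these levels the operator in Eq.(6.1) can therefore be replaced by $-\tau\cK_0^2/(1-\tau^2\cK_0^2)$, which is symmetric and nonnegative. The thermal levels thus add only friction. {\it The antisymmetric part of $\eta_{ij}$, which is the transverse force, is independent of $\theta$ for every $\tau$ and every shape of the texture.}

Consider a straight vortex along $\hat{\bf z}$, with $\hl=\hat{\bf z}$ outside a core of arbitrary shape. Periodicity requires an antivortex elsewhere in the cell. We keep it at rest, so that it does not contribute. The field lines project on the contours $l_z={\rm const}$, and almost all of these are closed loops. Let $2\pi/\omega_0$ be the period of the motion with velocity $c_\perp{\bf u}$ around a loop. On the loop expand
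$$l_x+il_y=\sum_jc_j\,e^{ij\omega_0t}.$$
Write the momentum transfer per unit length as $D{\bf v}_L+D'\hat{\bf z}\times{\bf v}_L$ plus a traceless symmetric part. In dimensionless units $b\,d^2x=dl_z\,dt$. Equation (2.5) therefore gives
$$D-iD'=\frac{3\pi}2\hbar C_0\int_{-1}^1dl_z\sum_{\rm loops}\sum_j\frac{ij\,|c_j|^2}{1+ij\omega_0\tau}.\eqno(6.2)$$
At $T=0$ this is the complete result for $D$ and $D'$, with no corrections nonlinear in ${\bf v}_L$.

The sum $\sum_jj|c_j|^2$ equals $1-l_z^2$ times the winding number of $l_x+il_y$ on the loop. At fixed $l_z$ these winding numbers add up to minus the degree of $\hl$, which is $-N_v/2$. Thus $D'\to\pi\hbar N_vC_0$ as $\tau\to0$, and the reaction on the vortex is the force of Ref.~\cite{V97}.

For the Anderson--Toulouse--Chechetkin vortex \cite{ATC}, $\hl=\hat{\bf z}\cos\eta+\hat{\bf r}\sin\eta$. Let $\eta(r)$ fall from $\pi$ to $0$, with $\eta'<0$ inside the core. Conditions (A1) and (A2) then hold. The field lines are circles with $\omega_0=c_\perp/r$, and $b$ is constant on each of them. Including all levels, Eq.(6.1) becomes
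$$D-iD'=\frac{3\pi}2\hbar C_0\int_0^\pi d\eta\,\sin^3\eta\,\sum_n\int d\xi\,\big(-f'(E_n)\big)\frac{iw}{1+iw\omega_0\tau}.\eqno(6.3)$$
The dependence on $\omega_0\tau$ here is the familiar one of Kopnin and Kravtsov \cite{KK}. For this symmetric vortex the credit belongs to Ref.~\cite{Kopnin93}. Kinetic equations for the core fermions of asymmetric vortices were used in Ref.~\cite{KV}.

At finite $\tau$ the transverse force need not be proportional to $N_v$. Let $\eta(r)$ rise from $0$ to $\pi$ and then return to $0$, so that $N_v=0$. For each $l_z$ there is an inner loop with $j=-1$ and an outer loop with $j=1$. The inner one has the larger $\omega_0$. Equation (6.2) then gives $D'<0$ for every $0<\tau<\infty$.

Stone \cite{Stone} and Sonin \cite{Sonin} pointed out that a rigidly moving vortex has no steady flow of levels through zero energy. Our result agrees with this. For rigid motion $\cE$ is a total derivative along the field line, and Eq.(6.1) vanishes as $\tau\to\infty$. Nevertheless, the local anomaly is the exact source in Eq.(2.5) at every $\tau$.

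If the core changes its shape, momentogenesis can survive as $\tau\to\infty$. For a texture independent of $z$, the component $l_z$ is constant on the field lines. The $z$ component of Eq.(1.1) is then exact for all $\tau$ and $\theta$. For example, let the in-plane part of $\hl$ in the vortex of Eq.(6.3) start to rotate about $\hat{\bf z}$ at the rate $\Omega$. Then $\partial_t\hl\cdot\nabla\times\hl=\Omega\,\eta'\sin^2\eta$, and per unit length
$$\partial_tP_z=-\pi\hbar C_0\,\Omega\int_0^\infty\sin^3\eta\;dr .\eqno(6.4)$$

\section{Conclusion. Real helium.}

We have shown that the momentum exchange between a texture and the heat bath obeys the nonlocal law (2.4), and that the anomaly equation (1.1) is its limit at short relaxation time.

In the soft core of a real vortex, $\delta\sim10^{-3}$ and $\eps\sim10^{-2}$ in order of magnitude. The Landau spacing $\Delta\sqrt\eps$ is then about a hundred times the relativistic limit $m_3c_\perp^2=\Delta\delta$. This is the regime $\delta\sim\eps^{3/2}$, $\delta_0=0$ of the theorem. The anomalous coefficient therefore does not depend on the validity of the relativistic spectrum from which it was first obtained.

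The theorem concerns the model (1.3)--(1.4). The order parameter is prescribed, collisions are represented by a single time, and Fermi-liquid corrections are omitted. We have not obtained a rate of convergence. Temperatures of order $\Delta$, at which the Manchester experiments \cite{Bevan} were made, are not covered, nor are velocities of order $c_\perp$.

At lower temperatures the result could be tested by measuring $D'$ as the relaxation time grows. Equation (6.2) fixes this function from the shape of the texture alone, and Eq.(6.1) shows that temperature enters it only through $\tau$ and that shape.

\end{document}
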